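# Smiles and skews at long maturities under long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the long-maturity behavior of implied volatility in the long-memory model of Comte and Renault, and in lognormal volatility models whose kernel has the same tail. Volatility may be rough and negatively correlated with the price. No parameter is assumed to be small.

With Hurst exponent $H>1/2$, implied volatility at a fixed strike vanishes like an explicit multiple of $T^{1/2-H}\log T$, although variance swap rates have a positive limit. The rescaled smile converges to a curve given in closed form.

With any negative correlation, however weak, the slope of total implied variance converges to $-4$, the extreme value compatible with absence of arbitrage. With zero correlation, the limiting smile has a corner, whose profile and curvature are also identified.

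## Introduction

Long memory entered option pricing as an explanation for smiles that flatten slowly with maturity. Comte and Renault (1998) proposed the benchmark model, in which log-volatility is a fractional Ornstein–Uhlenbeck process with Hurst exponent $H>1/2$. Yet the long-maturity behavior of the smile in this model appears to have remained unknown, even without correlation. This paper finds its level, skew and shape.

Existing results belong to two strands. The *large deviations* strand obtains the smile from the growth rate of the moments of the price. It covers the Heston model [Forde and Jacquier (2011)], affine models [Jacquier, Keller-Ressel and Mijatović (2013)], uncorrelated ergodic diffusions [Forde and Kumar (2016)] and the rough Heston model [Forde, Gerhold and Smith (2021)]. The closest results under long memory are those of Guennoun, Jacquier, Roome and Shi (2018), for a fractional Heston model after Comte, Coutin and Renault (2012), and of Forde and Zhang (2017), for a self-similar model. Both assume zero correlation, and in both the expected variance grows without bound. These works rely on a Riccati equation, a Markov generator or exact scaling. The Comte–Renault model has none of these.

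The *perturbative* strand expands prices at a fixed maturity, for small or fast fluctuations of volatility [Alòs and Yang (2017), Garnier and Sølna (2017, 2019)]. The expansions of Garnier and Sølna give a slope of total implied variance proportional to $\rho T^{H-1/2}$, where $\rho$ is the correlation. Such growth cannot continue indefinitely, because Rogers and Tehranchi (2010) show that this slope is asymptotically bounded by $4$ in absolute value. Expansions therefore do not reveal the limit.

The main result below is that the bound is attained. For every $\rho\in(-1,0)$, the slope converges to $-4$. Total implied variance grows like $T^{2-2H}(\log T)^2$, and on this scale the smile depends on a single parameter, which combines leverage with the variance of log-volatility.

Three observations drive the proofs. First, long memory allows a small drift in the noise to keep volatility near zero, at a cost that is sublinear in $T$. The cost is a capacity, as in the theory of entropic repulsion [Bolthausen, Deuschel and Zeitouni (1995), Feldheim, Feldheim and Muirhead (2026)]. Second, altering the short-term fluctuations of volatility has a linear cost, so they remain typical and reduce the effect of leverage by a computable factor. Third, the skew is a pointwise derivative, which logarithmic asymptotics do not determine. It requires estimates that are sharper by a factor $\log T$.

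Section 1 sets up the model, and Section 2 states the results. Section 3 interprets them, Section 4 specializes them to two models, and Section 5 closes the paper. The appendices contain the proofs.

## 1. Model

### 1.1. Market

Interest rates are zero. Under a pricing measure $P$, the price $S$ starts at $S_0=1$ and follows

$$
\frac{dS_t}{S_t}=\sigma_t(\rho\,dW_t+\bar\rho\,dB_t),\qquad
\sigma_t=e^{m(t)+X_t},\qquad X_t=\int_0^tK(t-s)\,dW_s. \tag{1}
$$

Here $W$ and $B$ are independent Brownian motions, $\bar\rho=\sqrt{1-\rho^2}$, and $X$ is taken in a progressively measurable version. The next assumption is in force throughout.

**Assumption 1.**

(i) $-1<\rho\le0$.

(ii) The function $m$ is measurable and bounded, and has a limit $m_\infty$ at infinity.

(iii) $K\in L^2(0,\infty)$, and for some $\alpha\in(0,1/2)$ and $\kappa>0$,

$$
K=K_0+K_1,\qquad K_0(t)=\frac{\kappa\,t^{\alpha-1}}{\Gamma(\alpha)},\qquad K_1\in L^1(0,\infty).
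$$

The Hurst exponent is $H=\alpha+1/2$. The kernel may change sign and may be singular at the origin.

Set $v=\int_0^\infty K^2\,dt$. Each moment of $\sigma_t$ is bounded in $t$, and the first two converge to $s_1=e^{m_\infty+v/2}$ and $s_2=e^{2m_\infty+2v}$. Define

$$
\theta=\frac{s_1^2}{s_2}=e^{-v},\qquad r=\theta\rho^2\in[0,1).
$$

### 1.2. Implied variance

For a log-strike $k$, let $\Pi(k,T)=E[S_T\wedge e^k]$, so that the put price is $e^k-\Pi(k,T)$. In the Black–Scholes model with total variance $w$, the same quantity equals

$$
\Pi_{BS}(k,w)=\Phi(-z_-)+e^k\Phi(-z_+),\qquad z_\pm=\frac{\sqrt w}2\pm\frac k{\sqrt w},
$$

where $\Phi$ is the standard normal distribution function, with density $\varphi$.

Conditionally on $W$, the variable $\log S_T$ is a nondegenerate Gaussian. Since $E[S_T]\le1$, it follows that $0<\Pi<1\wedge e^k$. Thus $\Pi_{BS}(k,w)=\Pi(k,T)$ has a unique solution $w(k,T)$, the *total implied variance*. The *implied volatility* is $\Sigma(k,T)=\sqrt{w(k,T)/T}$.

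If $S$ is a martingale, calls yield the same $w$, but the proofs do not use this property. Positive correlation typically destroys it [Gassiat (2019), Guyon, Jeannin and Jourdain (2026)], which explains Assumption 1(i).

The following lemma converts prices into implied variances. It is a version of known model-free formulas [Tehranchi (2009), Rogers and Tehranchi (2010), Gao and Lee (2014)]. Let $R(z)=\Phi(-z)/\varphi(z)$ and

$$
\pi(k,T)=\frac{E[S_T;\,S_T\le e^k]}{\Pi(k,T)}\in(0,1).
$$

**Lemma 2.** *With $z_\pm$ evaluated at $w=w(k,T)$,*

$$
\partial_kw=2\sqrt w\,\big(\pi R(z_+)-(1-\pi)R(z_-)\big). \tag{2}
$$

*Suppose that $a_T\to\infty$, $k_T/a_T\to x$ and $a_T^{-1}\log\Pi(k_T,T)\to-J$, where $0\vee(-x)<J<\infty$. Then, at $k=k_T$,*

$$
\frac{z_-}{\sqrt{a_T}}\to\sqrt{2J},\qquad
\frac{z_+}{\sqrt{a_T}}\to\sqrt{2(J+x)},\qquad
\frac w{a_T}\to2\big(\sqrt J+\sqrt{J+x}\big)^2. \tag{3}
$$

Recall that $R(z)\sim1/z$ as $z\to\infty$. If $k$ is fixed and $w\to\infty$, then (2) gives $\partial_kw=8\pi-4+o(1)$, which is the origin of the Rogers–Tehranchi bound.

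### 1.3. Scales

Denote by $\|\cdot\|$ the norm of $L^2(0,T)$ and by $*$ convolution on the half-line. The function

$$
g(t)=\frac{t^{-\alpha}}{\kappa\,\Gamma(1-\alpha)}
$$

satisfies $K_0*g=1$. It defines three scales:

$$
D_T=\|g\|^2=\frac{T^{1-2\alpha}}{\kappa^2\,\Gamma(1-\alpha)^2(1-2\alpha)},\qquad
b_T=D_T\,\alpha\log T,\qquad
a_T=\frac{D_T}2(\alpha\log T)^2.
$$

Note that $D_T\ll b_T\ll a_T\ll T$. Unless stated otherwise, limits are taken as $T\to\infty$.

## 2. Long-maturity analysis

### 2.1. Main results

The first theorem identifies the decay of the fractional moments of the price.

**Theorem 3.** *For every $p\in(0,1)$,*

$$
\frac1{a_T}\log E[S_T^p]\longrightarrow\Lambda(p):=-\frac{1-p}{1-p+rp}.
$$

The limiting smile is expressed through a Legendre transform of $\Lambda$. With the convention $1/0=\infty$, set

$$
J(x)=\begin{cases}1-x,&x\le r,\\[4pt] \dfrac{(1-\sqrt{rx})^2}{1-r},&r<x<1/r.\end{cases}
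$$

**Theorem 4.** *If $k_T/a_T\to x\in(-\infty,1/r)$, then $a_T^{-1}\log\Pi(k_T,T)\to-J(x)$ and*

$$
\frac{w(k_T,T)}{a_T}\longrightarrow\omega(x):=2\Big(\sqrt{J(x)}+\sqrt{J(x)+x}\Big)^2.
$$

*In particular, $w(k,T)\sim8a_T$ for every fixed $k$.*

Theorem 4 controls the slope of $w$ only on average, over ranges of log-strikes of length proportional to $a_T$. The next result is pointwise.

**Theorem 5.** *Let $\rho<0$. If $k_T/a_T\to x\in(-\infty,r)$, then*

$$
\partial_kw(k_T,T)\longrightarrow\omega'(x)=-2-\frac2{\sqrt{1-x}}.
$$

*In particular, $\partial_kw(k,T)\to-4$ for every fixed $k$.*

### 2.2. Zero correlation

For $\rho=0$, Theorem 4 covers all $x\in\mathbb R$ and gives $\omega(x)=2(1+\sqrt{1+|x|})^2$. This curve has a corner at the money, with slopes $\pm4$. The corner is rounded on the smaller scale $b_T$.

**Theorem 6.** *Let $\rho=0$. For every $y\in\mathbb R$,*

$$
\frac{w(yb_T,T)-w(0,T)}{b_T}\longrightarrow4\Big(\sqrt{1+y^2}-1-\log\frac{1+\sqrt{1+y^2}}2\Big).
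$$

*Furthermore, $\partial_kw(0,T)=0$ and $\partial_k^2w(0,T)\sim2/b_T$.*

**Remark 7.** For $\rho<0$, Theorem 4 leaves out the far right wing $x\ge1/r$, which involves moments of order above one. Also, the estimates in the proofs contain relative corrections of order $\log\log T/\log T$. The limits should therefore not be read as numerical approximations at traded maturities.

## 3. Implications

### 3.1. The cost of low volatility

A heuristic calculation explains Theorem 3. Let $h=(\alpha\log T)g$. Giving $W$ the drift $-h$ lowers log-volatility by about $\alpha\log T$, so that $\sigma$ becomes roughly as small as $h$ itself. Multiplying $\sigma$ by a constant requires only an extra drift of order $g$, which is negligible next to $h$. Thus, to leading order, the same drift can produce $\sigma\approx\zeta h\hat\sigma$ for any $\zeta>0$, where $\hat\sigma$ is a typical volatility path.

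Weighting paths by $S_T^p$ has two effects. It discounts at the rate $p(1-p)\sigma^2/2$, and it gives $W$ the drift $-p|\rho|\sigma$. On average, this drift supplies the fraction $p|\rho|\zeta s_1$ of $-h$, and only the remainder is costly. Since $\|h\|^2/2=a_T$, the total cost is

$$
a_T\Big[(1-p|\rho|\zeta s_1)^2+p(1-p)\zeta^2s_2\Big]. \tag{4}
$$

The infimum of the bracket over $\zeta>0$ is $-\Lambda(p)$. Leverage acts through the mean of volatility and discounting through its mean square, which accounts for the factor $\theta$ in $r$.

### 3.2. Why weak leverage is enough

In standard short-memory models, the limiting slope of $w$ is $8p^*-4$, where $p^*\in(0,1)$ minimizes the growth rate of $E[S_T^p]$ [Tehranchi (2009)]. That rate vanishes at both endpoints, and a small correlation moves $p^*$ only slightly from $1/2$.

Under long memory and zero correlation, $\Lambda$ is constant on $(0,1)$. Any negative correlation makes it strictly increasing, so the minimizer moves all the way to $0$. Because the minimizer is on the boundary, the usual saddle-point argument is unavailable, and Theorem 5 needs a separate proof.

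### 3.3. Connections with entropic repulsion

The scale $D_T$ is a capacity: it is the least value of $\|e\|^2$ among functions with $K_0*e\ge1$ on $[0,T]$. In persistence problems, a Gaussian process is pushed to a level of order $\sqrt{\log T}$, and the cost is the capacity times $\log T$. Here the level is of order $\log T$, which explains the squared logarithm in $a_T$.

The proofs borrow two tools from that literature: Cameron–Martin shifts for lower bounds, and integration against an equilibrium measure for upper bounds. The upper bound also factors a stochastic exponential out of a power of the price, as is done for wealth in long-run portfolio choice [e.g., Guasoni and Robertson (2012)]. The lower bound with a random drift is the elementary half of the formula of Boué and Dupuis (1998).

## 4. Applications

### 4.1. The Comte–Renault model

For $\lambda,\nu>0$ and a given $\sigma_0>0$, let

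$$
d\log\sigma_t=\lambda(m_\infty-\log\sigma_t)\,dt+\nu\,dW^\alpha_t,\qquad
W_t^\alpha=\int_0^t\frac{(t-s)^\alpha}{\Gamma(1+\alpha)}\,dW_s.
$$

**Corollary 8.** *For $-1<\rho\le0$, this model satisfies Assumption 1 with $\kappa=\nu/\lambda$ and $v=\nu^2/(2\lambda^{1+2\alpha}\cos\pi\alpha)$. Set*

$$
\Sigma_0=\frac{2\alpha}{\kappa\,\Gamma(1-\alpha)\sqrt{1-2\alpha}}.
$$

*Then, for every fixed $k$,*

$$
\begin{aligned}
\Sigma(k,T)&\sim\Sigma_0\,\frac{\log T}{T^\alpha}&&\text{if }\rho\le0,\\
\partial_k\Sigma(k,T)&\sim-\frac2{\Sigma_0\,T^{1-\alpha}\log T}&&\text{if }\rho<0,\\
\partial_k^2\Sigma(0,T)&\sim\frac{4\alpha}{\Sigma_0^3\,T^{2-3\alpha}(\log T)^2}&&\text{if }\rho=0.
\end{aligned}
$$

Long memory thus does slow the decay of the skew, which is of order $1/T$ under short memory. However, the leading term depends neither on the size of the correlation nor on the mean level of volatility. The decay is slow because implied volatility itself vanishes, while the slope of total variance tends to its lower bound.

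### 4.2. Rough volatility with long memory

Bennedsen, Lunde and Pakkanen (2022) separate roughness from persistence through kernels of the form

$$
K(t)=\frac\kappa{\Gamma(\alpha)}\,t^{\alpha_0}(1+t)^{\alpha-1-\alpha_0},\qquad\alpha_0>-1/2.
$$

These satisfy Assumption 1(iii). Let $\xi_0$ be a continuous, positive forward variance curve with a finite positive limit. The choice $m(t)=\frac12\log\xi_0(t)-\int_0^tK^2\,ds$ gives $E[\sigma_t^2]=\xi_0(t)$ and satisfies Assumption 1(ii).

The three formulas of Corollary 8 therefore hold unchanged, regardless of $\alpha_0$ and $\xi_0$. Roughness affects the limiting smile only through $r$.

## 5. Conclusion

In lognormal models with long memory, the implied volatility of long-dated options is determined by the paths on which volatility almost disappears. The probability of these paths decays more slowly than any exponential, so implied volatility tends to zero.

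Leverage interacts with this mechanism at leading order. Its size determines the shape of the smile at distant strikes, while at fixed strikes any negative correlation produces the steepest skew that absence of arbitrage permits.

## Appendix A: Proof of Section 1

**Proof of Lemma 2.** Since $e^k\varphi(z_+)=\varphi(z_-)$,

$$
\Pi_{BS}=\varphi(z_-)\big(R(z_-)+R(z_+)\big),\qquad
\partial_k\Pi_{BS}=\varphi(z_-)R(z_+),\qquad
\partial_w\Pi_{BS}=-\frac{\varphi(z_-)}{2\sqrt w}. \tag{5}
$$

The law of $S_T$ has no atoms, so $\Pi$ is continuously differentiable in $k$, with $\partial_k\Pi=e^kP(S_T>e^k)=(1-\pi)\Pi$. Differentiating $\Pi_{BS}(k,w(k,T))=\Pi(k,T)$ gives (2).

For $y>2|x|$, (5) yields

$$
a_T^{-1}\log\Pi_{BS}(k_T,ya_T)\to-\frac{(y/2-x)^2}{2y}.
$$

The function $(y/2-x)^2/(2y)$ increases strictly from $0\vee(-x)$ to $\infty$ on this range. As $\Pi_{BS}$ decreases in $w$, the ratio $w/a_T$ converges to the point where this function equals $J$. Hence $z_-/\sqrt{a_T}\to\sqrt{2J}$ and $z_+$ is eventually positive. The other limits follow from $z_+^2=z_-^2+2k$ and $\sqrt w=z_-+z_+$. ∎

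## Appendix B: Proofs of Section 2

The subscript $T$ is dropped, $T$ is large, and integrals without limits are over $[0,T]$ unless the context indicates otherwise. The letters $C$ and $c$ denote positive constants independent of $T$. Write

$$
\ell=\log T,\qquad h=\alpha\ell g,\qquad M=\alpha\ell-\log\ell,\qquad A=\|\sigma\|^2,
$$

so that $\|h\|^2=2a=\alpha\ell b$.

Two standard facts are used repeatedly. The first is Gaussian concentration [Bogachev (1998), Section 4.5]. If a functional $F$ of $W$ changes by at most $L\|e\|$ when $W$ is shifted by $\int_0^\cdot e\,dt$, for every $e\in L^2(0,T)$, then

$$
P(|F-E[F]|>y)\le2e^{-y^2/(2L^2)}. \tag{6}
$$

For the second, let $u\in L^2(0,T)$ be deterministic, and let $Q^u$ be the Girsanov measure under which $\hat W=W-\int_0^\cdot u\,dt$ is a Brownian motion. Then $dP/dQ^u=\exp(-\int u\,d\hat W-\|u\|^2/2)$, and $\int u\,d\hat W\le0$ with $Q^u$-probability at least $1/2$. Hence, for every event $\Omega_0$,

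$$
P(\Omega_0)\ge e^{-\|u\|^2/2}\big(Q^u(\Omega_0)-\tfrac12\big). \tag{7}
$$

Under $Q^u$, volatility has the form $\sigma=e^{K*u}\hat\sigma$, where $\hat\sigma$ has the law that $\sigma$ has under $P$.

Three lemmas precede the proofs of the theorems. The first shows that a small integrated variance forces a Gaussian variable to be very negative.

**Lemma 9.** *There are $\varepsilon_0>0$ and deterministic functions $f=f_T\in L^2(0,T)$ such that $\|Df-g\|=O(T^{-\varepsilon_0}\sqrt D)$ and*

$$
\int f\,dW\le\tfrac12\log(A/T)+C\quad\text{a.s.} \tag{8}
$$

*Consequently, for some constant $C_0$,*

$$
P(A\le Te^{-2y})\le e^{-D(y-C_0)^2/2},\qquad C_0\le y\le\ell. \tag{9}
$$

**Proof.** Let $\mu$ be the probability density on $(0,1)$ proportional to

$$
(1-t)^{-\alpha}+\alpha\int_t^1y^{-1-\alpha}(y-t)^{-\alpha}\,dy.
$$

Then $0<\mu(t)\le C(t^{-2\alpha}+(1-t)^{-\alpha})$, so $\mu\log\mu$ is integrable. The integral $\int_s^y(t-s)^{\alpha-1}(y-t)^{-\alpha}dt$ does not depend on $s<y$. Therefore $\int_s^1(t-s)^{\alpha-1}\mu(t)\,dt$ is proportional to

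$$
1+\alpha\int_s^1y^{-1-\alpha}dy=s^{-\alpha}.
$$

Set $\mu_T(t)=\mu(t/T)/T$ and write $K^\star\mu_T(s)=\int_s^TK(t-s)\mu_T(t)\,dt$. By scaling, $K_0^\star\mu_T$ is a multiple of $g$. Integrating against $g$ and using $K_0*g=1$ shows that $K_0^\star\mu_T=g/D$. Define

$$
f=K^\star\mu_T=g/D+K_1^\star\mu_T.
$$

To bound the last term, split $\mu_T=\mu^{(1)}+\mu^{(2)}$, with $\mu^{(1)}=\mu_T1_{(0,1)}$. The mass of $\mu^{(1)}$ is $O(T^{2\alpha-1})$, and $0\le K_0^\star\mu^{(1)}\le g1_{(0,1)}/D$. Since $K\in L^2$, Young's inequality gives

$$
\|K_1^\star\mu^{(1)}\|\le\|K^\star\mu^{(1)}\|+\|K_0^\star\mu^{(1)}\|=O(T^{2\alpha-1}).
$$

Since $K_1\in L^1$,

$$
\|K_1^\star\mu^{(2)}\|^2\le\frac CT\int_{1/T}^1\mu^2\,dt\le C\ell\,(T^{-1}+T^{4\alpha-2}).
$$

Thus $D\|K_1^\star\mu_T\|^2\le C\ell(T^{-2\alpha}+T^{2\alpha-1})$, which is the estimate for $f$.

The stochastic Fubini theorem gives $\int X\mu_T\,dt=\int f\,dW$. By Jensen's inequality,

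$$
2\int(m+X)\mu_T\,dt=\int\mu_T\log\frac{\sigma^2}{\mu_T}\,dt+\int\mu_T\log\mu_T\,dt\le\log\frac AT+\int_0^1\mu\log\mu\,dt.
$$

As $m$ is bounded, (8) follows. Finally, $\|f\|\le D^{-1/2}(1+CT^{-\varepsilon_0})$ and $\ell T^{-\varepsilon_0}\to0$, so the Gaussian tail bound yields (9). ∎

The second lemma constructs a drift that brings volatility down to a prescribed multiple of $h$.

**Lemma 10.** *For each $\zeta>0$ there are deterministic functions $u=u_T\in L^2(0,T)$ such that:*

*(i) $\|u+Mg\|=O(\sqrt D)$, and hence $\|u+h\|=o(\sqrt a)$;*

*(ii) $e^{K*u(t)}\le\ell^C(1+t)^{-\alpha}$ on $[0,T]$;*

*(iii) $\|e^{K*u}-\zeta h\|=o(\sqrt a)$.*

**Proof.** By scaling, the convolution of $K_0$ with $g(t)\log t$ equals $\log t+c_0$ for a constant $c_0\in\mathbb R$. Define

$$
u=g\cdot\big(\log(\zeta h)+\alpha c_0\big).
$$

Since $\log(\zeta h(t))=\log(\zeta\alpha\ell g(1))-\alpha\log t$, this choice gives $K_0*u=\log(\zeta h)$. Moreover, $u+Mg=g\cdot(c_1-\alpha\log(t/T))$ with $c_1$ independent of $T$. This proves (i).

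Next, $\|u\|_{L^2(0,2)}+\sup_{[1,T]}|u|\le C\log\ell$. For $t\le2$, the Cauchy–Schwarz inequality gives $|K*u(t)|\le C\log\ell$. For $t>2$,

$$
|K_1*u(t)|\le\|K_1\|_{L^2(1,\infty)}\|u\|_{L^2(0,1)}+\|K_1\|_{L^1}\sup_{[1,T]}|u|\le C\log\ell.
$$

As $e^{K*u}=\zeta h\,e^{K_1*u}$, (ii) follows.

By Young's inequality, $\|K_1*u\|^2=O(a)$. Hence the set $\mathcal N=\{t\le T:|K_1*u(t)|>T^{-\alpha/2}\}$ has measure $O(T^{1-\alpha}\ell^2)$. Outside $\mathcal N$, the ratio $e^{K*u}/(\zeta h)$ tends to one uniformly. On $\mathcal N$, both functions are at most $\ell^Ct^{-\alpha}$, and

$$
\ell^{2C}\int_{\mathcal N}t^{-2\alpha}dt\le C\ell^{2C}|\mathcal N|^{1-2\alpha}=o(a).
$$

This proves (iii). ∎

The third lemma improves the Cauchy–Schwarz inequality by the factor $\sqrt\theta$, except on an exponentially unlikely event.

**Lemma 11.** *For each $\eta>0$ there is $c>0$ such that, for large $T$,*

$$
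P\Big(\int\sigma h\,dt>(\sqrt\theta+\eta)\|\sigma\|\|h\|\Big)\le e^{-cT}.
$$

**Proof.** For $L>0$, consider the bounded Lipschitz functions

$$
\psi_1(y)=e^{y\wedge L},\qquad\psi_2=\psi_1^2,\qquad\psi_3(y)=(y-L+1)^+\wedge1.
$$

Let $\langle\cdot\rangle$ denote the average over an interval. For a function $Y$ on that interval, the bound $e^Y\le\psi_1(Y)+e^Y1_{\{Y>L\}}$ gives

$$
\frac{\langle e^Y\rangle}{\langle e^{2Y}\rangle^{1/2}}\le\frac{\langle\psi_1(Y)\rangle}{\langle\psi_2(Y)\rangle^{1/2}}+\langle\psi_3(Y)\rangle^{1/2}. \tag{10}
$$

Let $\xi$ be a centered Gaussian with variance $v$, and set

$$
\Delta(Y)=\sum_{i=1}^3\big|\langle\psi_i(Y)\rangle-E[\psi_i(\xi)]\big|.
$$

If each average on the right of (10) is replaced by $E[\psi_i(\xi)]$, the result tends to $\sqrt\theta$ as $L\to\infty$. Thus one can fix $L$ and $\varepsilon>0$ so that $\Delta(Y)\le\varepsilon$ makes the left side of (10) at most $\sqrt\theta+\eta/3$. Decrease $\varepsilon$ so that also $(4\varepsilon)^{1/2-\alpha}\le\eta/3$.

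Divide $[0,T]$ into blocks $I_j=[jN,(j+1)N)$ and a remainder shorter than $N$. On each block, let $Y=X-\langle X\rangle$ and $\Delta_j=\Delta(Y)$. Put $F=N\sum_j\Delta_j$.

To estimate $E[F]$, extend $W$ to negative times and let $\tilde X_t=\int_{-\infty}^tK(t-s)\,dW_s$. This stationary Gaussian process is ergodic, since its covariance tends to zero. Also, $E[(\tilde X_t-X_t)^2]\to0$. Hence, as $j\to\infty$, $E[\Delta_j]$ converges to $E[\Delta(\tilde X-\langle\tilde X\rangle)]$ computed on $[0,N]$. By the ergodic theorem, this limit is below $\varepsilon^2$ for large $N$. Fix such an $N$. Then $E[F]\le\varepsilon^2T$ for large $T$.

Shifting $W$ by $\int_0^\cdot e\,dt$ adds to $Y$ the function $K*e$ minus its block averages. With $K$ and $e$ extended by zero, the squared norm of this change is at most

$$
\sum_j\frac1N\int_{I_j}\!\int_{I_j}|K*e(t)-K*e(s)|^2\,ds\,dt\le2\sup_{|s|\le N}\|K(\cdot+s)-K\|^2_{L^1(\mathbb R)}\,\|e\|^2.
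$$

The supremum is finite, because $K_1\in L^1$ and $\|K_0(\cdot+s)-K_0\|_{L^1(\mathbb R)}=2\int_0^{|s|}K_0\,dt$. Therefore $F$ changes by at most $C\sqrt T\|e\|$, and (6) gives $P(F>2\varepsilon^2T)\le e^{-cT}$.

Suppose that $F\le2\varepsilon^2T$. Discard the blocks with $\Delta_j>\varepsilon$, the blocks that start before $\varepsilon T$, and the remainder. The discarded set has measure at most $4\varepsilon T$. Since $h$ is proportional to $t^{-\alpha}$, this set contributes at most $(4\varepsilon)^{1/2-\alpha}\|\sigma\|\|h\|$ to $\int\sigma h\,dt$.

On each remaining block, $h$ and $e^m$ are constant up to a factor $1+o(1)$, uniformly in the block. The left side of (10) is the same for $Y$ and for $X$, so

$$
\int_{I_j}\sigma h\,dt\le(\sqrt\theta+2\eta/3)\|\sigma\|_{L^2(I_j)}\|h\|_{L^2(I_j)}.
$$

Summing over $j$ and applying the Cauchy–Schwarz inequality completes the proof. ∎

**Proof of Theorem 3.** Set $\beta=p|\rho|$ and $\chi=p(1-p)$, so that $\Lambda(p)=-(1+\theta\beta^2/\chi)^{-1}$. Conditioning on $W$ gives $E[S_T^p\mid W]=e^{\Psi}$, where

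$$
\Psi=-\beta\int\sigma\,dW-\tfrac12(\beta^2+\chi)A.
$$

*Upper bound.* Fix $\gamma,\eta>0$ and let $\tilde f=\gamma bf$. By Lemma 9, $\|\tilde f-\gamma h\|=o(\sqrt a)$. Multiply (8) by $\gamma b$, and use

$$
\log(A/T)\le\log(a/T)+A/a,\qquad\log(a/T)\sim-2\alpha\ell,\qquad b=o(a).
$$

The result is

$$
0\le-\int\tilde f\,dW-2\gamma a+o(a)+o(1)A,
$$

where the $o(\cdot)$ terms are deterministic. Let $\mathcal E$ be the stochastic exponential of $-\int_0^\cdot(\beta\sigma+\tilde f)\,dW$ at time $T$, so that $E[\mathcal E]\le1$. Adding the last inequality to $\Psi$ yields

$$
\Psi\le\log\mathcal E+\beta\int\sigma\tilde f\,dt-\tfrac12(\chi-o(1))A+(\gamma^2-2\gamma+o(1))a.
$$

Let $\theta_\eta=(\sqrt\theta+\eta)^2$. Outside the event in Lemma 11,

$$
\int\sigma\tilde f\,dt\le(\gamma\sqrt{\theta_\eta}+o(1))\sqrt{2aA}.
$$

Maximizing over $A\ge0$ then gives

$$
\Psi\le\log\mathcal E+a\big[\gamma^2(1+\theta_\eta\beta^2/\chi)-2\gamma+o(1)\big].
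$$

By Hölder's inequality and $E[S_T]\le1$, the exceptional event contributes at most $e^{-c(1-p)T}$ to $E[S_T^p]$. This is negligible because $a=o(T)$. Choosing $\gamma=(1+\theta_\eta\beta^2/\chi)^{-1}$ and letting $\eta\downarrow0$ shows that $\limsup a^{-1}\log E[S_T^p]\le\Lambda(p)$.

*Lower bound.* Fix $\zeta,\varepsilon,L>0$, take $u$ from Lemma 10, and set

$$
U=u+Z,\qquad Z_t=-\beta\zeta h(t)1_{\{t\ge\varepsilon T\}}\big(\sigma_t\wedge L-E[\sigma_t\wedge L]\big).
$$

The volatility generated by $W'=W+\int_0^\cdot U\,dt$ is $\sigma'=\sigma e^{K*u}e^{K*Z}$.

The last factor is negligible. Indeed, $K*Z(t)$ is centered, and shifting $W$ by $\int_0^\cdot e\,dt$ changes it by at most

$$
C\,h(\varepsilon T)\,(|K|*|K|*|e|)(t)\le C\ell T^{-\alpha}\,\big\||K|*|K|\big\|\,\|e\|.
$$

Write $K=K_a+K_b$ with $K_a=K_01_{(1,\infty)}$. Then $K_a\in L^2$, $K_b\in L^1\cap L^2$, and $K_a*K_a(t)\le Ct^{2\alpha-1}1_{\{t>2\}}$. Hence $\||K|*|K|\|^2\le C\ell(1+T^{4\alpha-1})$. The Lipschitz constant above is therefore $O(\ell^{3/2}(T^{-\alpha}+T^{\alpha-1/2}))$, which tends to zero. By (6),

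$$
\sup_{t\le T}E\big[(e^{K*Z(t)}-1)^4\big]\to0.
$$

Together with Lemma 10(iii) and the moment bounds on $\sigma$, this gives

$$
E\|\sigma'-\zeta h\sigma\|^2=o(a). \tag{11}
$$

For each $T$, the norm $\|U\|$ is bounded, so Girsanov's theorem applies. Denote by $\Psi'$ the functional $\Psi$ computed from $W'$ and $\sigma'$. By Jensen's inequality,

$$
\log E[e^\Psi]=\log E\big[e^{\Psi'-\int U\,dW-\|U\|^2/2}\big]\ge-\tfrac12E\|U+\beta\sigma'\|^2-\tfrac\chi2E\|\sigma'\|^2.
$$

Here the stochastic integrals have mean zero, since $E\|\sigma'\|^2<\infty$.

By (11), $E\|\sigma'\|^2\sim2\zeta^2s_2a$. By (11) and Lemma 10(i), up to an error $o(\sqrt a)$ in $L^2(P\otimes dt)$,

$$
U+\beta\sigma'=-(1-\beta\zeta s_1)h+\beta\zeta h\Big(\sigma-s_1-1_{\{t\ge\varepsilon T\}}\big(\sigma\wedge L-E[\sigma\wedge L]\big)\Big).
$$

The squared norm of the last term in that space is at most

$$
Ca\Big(\varepsilon^{1-2\alpha}+\sup_tE[\sigma_t^2;\,\sigma_t>L]+o(1)\Big).
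$$

Letting $T\to\infty$, and then $\varepsilon\downarrow0$ and $L\uparrow\infty$, yields

$$
\liminf\frac1a\log E[S_T^p]\ge-\big[(1-\beta\zeta s_1)^2+\chi\zeta^2s_2\big].
$$

The supremum of the right side over $\zeta>0$ is $-(1+\theta\beta^2/\chi)^{-1}=\Lambda(p)$. ∎

**Proof of Theorem 4.** Write $k=k_T$ and let $p\in(0,1)$. Since $S_T\wedge e^k\le S_T^pe^{(1-p)k}$,

$$
\limsup a^{-1}\log\Pi\le\Lambda(p)+(1-p)x. \tag{12}
$$

Consider the probability with density $S_T^p/E[S_T^p]$. As $\Lambda$ is differentiable, Theorem 3 and Chernoff's bound show that $a^{-1}\log S_T\to\Lambda'(p)$ in this probability. Restricting the expectation that defines $\Pi$ to such paths gives

$$
\liminf a^{-1}\log\Pi\ge\Lambda(p)-p\Lambda'(p)+\Lambda'(p)\wedge x. \tag{13}
$$

Here $\Lambda'(p)=r/(1-p+rp)^2$. There are three cases.

- If $x\le r$, let $p\downarrow0$. Both bounds tend to $x-1$.
- If $r=0$ and $x>0$, let $p\uparrow1$. Both bounds tend to $-1$.
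- If $0<r<x<1/r$, choose $p$ with $1-p+rp=\sqrt{r/x}$. Then $\Lambda'(p)=x$, and both bounds equal $-(1-\sqrt{rx})^2/(1-r)$.

Thus $a^{-1}\log\Pi\to-J(x)$. Since $J(x)>0\vee(-x)$, Lemma 2 applies. ∎

**Proof of Theorem 5.** Write $k=k_T$. Theorem 4 and (3) give $z_-/\sqrt a\to\sqrt{2(1-x)}$ and $z_+/\sqrt a\to\sqrt2$. By (2), it suffices to prove that $\pi(k,T)\to0$.

*Step 1: a lower bound for $P(S_T>e^k)$.* Take $u$ from Lemma 10 with $\zeta=|\rho|s_1/s_2$, and work under $Q^u$, where $\sigma=e^{K*u}\hat\sigma$.

For $i=1,2$, the covariance of $\hat\sigma_s^i$ and $\hat\sigma_t^i$ tends to zero uniformly as $|t-s|\to\infty$. The probability $h^2dt/\|h\|^2$ gives uniformly vanishing mass to intervals of any fixed length. Hence $\int h^2\hat\sigma^i\,dt/\|h\|^2\to s_i$ in $L^2(Q^u)$. By Lemma 10, in $Q^u$-probability,

$$
\frac Aa\to2\zeta^2s_2=2r,\qquad\frac\rho a\int\sigma u\,dt\to2|\rho|\zeta s_1=2r.
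$$

Now $\log S_T$ equals $\rho\int\sigma u\,dt-A/2$ plus a centered term with variance $O(a)$. Thus $a^{-1}\log S_T\to r>x$. By (7) and Lemma 10(i), for some constant $C_1>0$,

$$
P(S_T>e^k)\ge\tfrac14e^{-D(M+C_1)^2/2}. \tag{14}
$$

*Step 2: small integrated variance is negligible.* For $\delta>0$, the equation $Te^{-2y}=\delta a$ gives $y=M+\frac12\log(1/\delta)+c_2$, with $c_2$ independent of $\delta$ and $T$. Fix $\delta$ so small that $y-C_0\ge M+C_1+1$. Then (9) and (14) imply

$$
\frac{P(A\le\delta a)}{P(S_T>e^k)}\le4e^{-DM}\to0. \tag{15}
$$

*Step 3: Gaussian smoothing.* Given $W$, the variable $\log S_T-k$ is Gaussian with variance $V=\bar\rho^2A$. Write its mean as $-qV$, which defines a function $q$ of $W$. Fix $\eta\in(0,1/2)$, and split $E[S_T;\,S_T\le e^k]$ over the events

$$
\Omega_1=\{A\le\delta a\},\qquad\Omega_2=\{A>\delta a,\ q\ge\eta\},\qquad\Omega_3=\{A>\delta a,\ q<\eta\}.
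$$

The contribution of $\Omega_1$ is at most $e^kP(\Omega_1)$. It is $o(\Pi)$ by (15), because $\Pi\ge e^kP(S_T>e^k)$.

For $\Omega_2$, use $E[(S_Te^{-k})^p\mid W]=e^{V(p^2/2-pq)}$. If $0<p<\eta\le q$, then

$$
\eta^2/2-\eta q\le p^2/2-pq-(\eta-p)^2/2.
$$

Since $S_T\wedge e^k\le e^k(S_Te^{-k})^\eta$, the contribution of $\Omega_2$ is at most

$$
e^{(1-p)k}E[S_T^p]\,e^{-\bar\rho^2\delta a(\eta-p)^2/2}.
$$

By Theorem 3, the logarithm of this bound, divided by $a$, converges. As $p\downarrow0$, its limit tends to $x-1-\bar\rho^2\delta\eta^2/2$. On the other hand, $a^{-1}\log\Pi\to x-1$. Choosing $p$ small shows that this contribution is also $o(\Pi)$.

The conditional density of $\log S_T-k$ at $y$ is proportional to $e^{-qy-y^2/(2V)}$. On $\Omega_3$, therefore,

$$
\frac{E[S_T;\,S_T\le e^k\mid W]}{e^kP(S_T>e^k\mid W)}
=\frac{\int_0^\infty e^{-(1-q)y-y^2/(2V)}\,dy}{\int_0^\infty e^{-qy-y^2/(2V)}\,dy}
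\le\frac2{\int_0^\infty e^{-\eta y-y^2/(2\bar\rho^2\delta a)}\,dy}.
$$

The right side is deterministic and tends to $2\eta$. Adding the three contributions gives $\limsup\pi\le2\eta$. As $\eta$ is arbitrary, $\pi\to0$. ∎

**Proof of Theorem 6.** *Step 1: the lower tail of $A$.* Let $G(t)=\log P(\log A\le t)$. The first claim is that, for $x\in(0,1)$,

$$
\frac{G(x\ell)}a\to-\frac{(1-x)^2}{4\alpha^2}. \tag{16}
$$

The upper bound follows from (9). For the lower bound, take $u$ from Lemma 10 with $\zeta=1$, and choose $z$ with $(1-x)/2<z<1/2$. Under $Q^{zu/\alpha}$, Lemma 10(ii) shows that the mean of $A$ is at most $\ell^CT^{1-2z}=o(T^x)$. Hence (7) gives $\liminf G(x\ell)/a\ge-z^2/\alpha^2$. Letting $z\downarrow(1-x)/2$ proves (16).

By Hölder's inequality, $\log A$ is a convex function of $X\in L^2(0,T)$. Gaussian measures are log-concave [Borell (1974)], so $G$ is concave. Therefore the one-sided derivatives in (16) also converge, locally uniformly in $x$. The derivative of the limit at $x=1-2\alpha$ is $1/\alpha$. Since $\log(4b)/\ell\to1-2\alpha$ and $a/(\alpha\ell)=b/2$,

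$$
G(\log(4b)+\tau)-G(\log(4b))=b\tau/2+o(b), \tag{17}
$$

locally uniformly in $\tau\in\mathbb R$.

*Step 2: a mixture formula.* Let $n(s)=e^{-s/8}/\sqrt s$. By (5), $e^{-k/2}\Pi_{BS}(k,w)$ is a constant multiple of $\int_w^\infty n(s)e^{-k^2/(2s)}ds$. As $\rho=0$, one has $\Pi=E[\Pi_{BS}(k,A)]$, and thus

$$
\int_{w(k,T)}^\infty n(s)e^{-k^2/(2s)}\,ds=\int_0^\infty n(s)e^{-k^2/(2s)}P(A\le s)\,ds. \tag{18}
$$

By (8), $P(A\le s)$ vanishes faster than any power as $s\downarrow0$. Hence the right side is smooth and even in $k$, and so is $w$.

Let $\hat E$ denote expectation under the probability on $(0,\infty)$ proportional to $n(s)P(A\le s)\,ds$. In the variable $\tau=\log(s/(4b))$, its log-density is, up to a constant,

$$
\mathcal L(\tau)=G(\log(4b)+\tau)+\tau/2-be^\tau/2.
$$

By (17), locally uniformly in $\tau$,

$$
\frac{\mathcal L(\tau)-\mathcal L(0)}b\to-\frac{e^\tau-1-\tau}2.
$$

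Since $\mathcal L$ is concave, for each $\eta>0$ there is $c>0$ such that $\mathcal L(\tau)-\mathcal L(0)\le-cb|\tau|$ for $|\tau|\ge\eta$ and large $T$. Also, $\int_{\mathbb R} e^{\mathcal L(\tau)-\mathcal L(0)}d\tau=e^{o(b)}$. It follows that

$$
\hat E[1/s]=\frac{\hat E[e^{-\tau}]}{4b}\sim\frac1{4b}. \tag{19}
$$

The same bounds justify Laplace's method, which gives

$$
\frac1b\log\hat E\big[e^{-y^2b^2/(2s)}\big]\to\max_\tau\Big(-\frac{e^\tau-1-\tau}2-\frac{y^2e^{-\tau}}8\Big)=-(e^{\tau_*}-1)+\frac{\tau_*}2, \tag{20}
$$

where $e^{\tau_*}=(1+\sqrt{1+y^2})/2$.

*Step 3: profile and curvature.* For $k=yb$, Theorem 4 gives $w\sim8a$. By (5), the logarithm of the left side of (18) is

$$
-\frac w8-\frac{k^2}{2w}+O(\ell)=-\frac w8+o(b).
$$

Divide (18) at $k=yb$ by (18) at $k=0$, and apply (20). The result is $(w(yb,T)-w(0,T))/b\to8(e^{\tau_*}-1)-4\tau_*$, which is the stated profile.

Finally, differentiate (18) twice at $k=0$ and divide by the common value of its two sides. With $w=w(0,T)$,

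$$
\frac{n(w)}{\int_w^\infty n(s)\,ds}\,\partial_k^2w(0,T)=\hat E[1/s]+O(1/w).
$$

The fraction on the left tends to $1/8$, and $1/w=o(1/b)$. Hence (19) yields $\partial_k^2w(0,T)\sim2/b$. ∎

## Appendix C: Proof of Section 4

**Proof of Corollary 8.** The model has the form (1), with $m(t)=m_\infty+(\log\sigma_0-m_\infty)e^{-\lambda t}$ and

$$
K(t)=\frac\nu{\Gamma(\alpha)}\int_0^te^{-\lambda s}(t-s)^{\alpha-1}\,ds.
$$

This kernel is continuous on $[0,\infty)$. Splitting the integral at $t/2$ shows that $K(t)=K_0(t)+O(t^{\alpha-2})$ at infinity, with $\kappa=\nu/\lambda$. Thus Assumption 1 holds. By Plancherel's identity,

$$
v=\frac{\nu^2}\pi\int_0^\infty\frac{y^{-2\alpha}}{\lambda^2+y^2}\,dy=\frac{\nu^2}{2\lambda^{1+2\alpha}\cos\pi\alpha}.
$$

Now $8a_T=\Sigma_0^2T^{1-2\alpha}(\log T)^2$ and $b_T=2a_T/(\alpha\log T)$. The three formulas follow by differentiating $w=T\Sigma^2$ and applying Theorems 4, 5 and 6. ∎

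## References

Alòs, E. and Yang, Y. (2017). A fractional Heston model with $H>1/2$. *Stochastics* **89** 384–399.

Bennedsen, M., Lunde, A. and Pakkanen, M. S. (2022). Decoupling the short- and long-term behavior of stochastic volatility. *J. Financ. Econom.* **20** 961–1006.

Bogachev, V. I. (1998). *Gaussian Measures*. Amer. Math. Soc., Providence, RI.

Bolthausen, E., Deuschel, J.-D. and Zeitouni, O. (1995). Entropic repulsion of the lattice free field. *Comm. Math. Phys.* **170** 417–443.

Borell, C. (1974). Convex measures on locally convex spaces. *Ark. Mat.* **12** 239–252.

Boué, M. and Dupuis, P. (1998). A variational representation for certain functionals of Brownian motion. *Ann. Probab.* **26** 1641–1659.

Comte, F., Coutin, L. and Renault, E. (2012). Affine fractional stochastic volatility models. *Ann. Finance* **8** 337–378.

Comte, F. and Renault, E. (1998). Long memory in continuous-time stochastic volatility models. *Math. Finance* **8** 291–323.

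Feldheim, N., Feldheim, O. and Muirhead, S. (2026). Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin. arXiv:2605.20587.

Forde, M., Gerhold, S. and Smith, B. (2021). Small-time, large-time, and $H\to0$ asymptotics for the rough Heston model. *Math. Finance* **31** 203–241.

Forde, M. and Jacquier, A. (2011). The large-maturity smile for the Heston model. *Finance Stoch.* **15** 755–780.

Forde, M. and Kumar, R. (2016). Large-time option pricing using the Donsker–Varadhan LDP: correlated stochastic volatility with stochastic interest rates and jumps. *Ann. Appl. Probab.* **26** 3699–3726.

Forde, M. and Zhang, H. (2017). Asymptotics for rough stochastic volatility models. *SIAM J. Financial Math.* **8** 114–145.

Gao, K. and Lee, R. (2014). Asymptotics of implied volatility to arbitrary order. *Finance Stoch.* **18** 349–392.

Garnier, J. and Sølna, K. (2017). Correction to Black–Scholes formula due to fractional stochastic volatility. *SIAM J. Financial Math.* **8** 560–588.

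Garnier, J. and Sølna, K. (2019). Option pricing under fast-varying long-memory stochastic volatility. *Math. Finance* **29** 39–83.

Gassiat, P. (2019). On the martingale property in the rough Bergomi model. *Electron. Commun. Probab.* **24**, no. 33.

Guasoni, P. and Robertson, S. (2012). Portfolios and risk premia for the long run. *Ann. Appl. Probab.* **22** 239–284.

Guennoun, H., Jacquier, A., Roome, P. and Shi, F. (2018). Asymptotic behavior of the fractional Heston model. *SIAM J. Financial Math.* **9** 1017–1045.

Guyon, J., Jeannin, T. and Jourdain, B. (2026). The martingale property in Volterra volatility models. arXiv:2610.32684.

Jacquier, A., Keller-Ressel, M. and Mijatović, A. (2013). Large deviations and stochastic volatility with jumps: asymptotic implied volatility for affine models. *Stochastics* **85** 321–345.

Rogers, L. C. G. and Tehranchi, M. R. (2010). Can the implied volatility surface move by parallel shifts? *Finance Stoch.* **14** 235–248.

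Tehranchi, M. R. (2009). Asymptotics of implied volatility far from maturity. *J. Appl. Probab.* **46** 629–650.
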